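\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\G{\mathbb G}
\def\K{\mathbb K}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\nf{\mathfrak n}
\def\O{{\cal O}}
\def\IC{\mathrm{IC}}
\def\DR{\mathrm{DR}}
\def\gr{\mathrm{gr}}
\def\td{\mathrm{td}}
\def\rk{\operatorname{rk}}
\def\ep{\varepsilon}
\def\qed{\hskip.15in $\square$\medskip}

\title{\textbf{Equivariant positivity for solvable group actions\\
and spherical varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $B$ be a connected solvable complex algebraic group, with unipotent
radical $N$ and maximal torus $T$, acting on a complete variety $X$.
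Suppose that $N$ has finitely many orbits. The classes of their closures
$X_i$ are then a basis of $H^T_*(X)$, and the structure constants of the
dual basis of $H^*_T(X)$ are the coefficients in
\begin{equation}\label{e.graham}
\delta_*[X_k]_T=\sum a^k_{ij}\,[X_i]_T\times[X_j]_T,
\end{equation}
where $\delta$ is the diagonal map. Graham \cite[Theorem 3.1]{Graham},
extending work of Kumar and Nori \cite{KN}, proved that $a^k_{ij}$ is a
polynomial with nonnegative integer coefficients in the weights
$\alpha_1,\dots,\alpha_d$ of $T$ on $\nf=\mbox{Lie }N$. For flag varieties
this was Peterson's conjecture.

For flag varieties much more is now known. The polynomials can be taken
square-free in the positive roots \cite[Ch.~19]{AF}, and fewer roots are
needed for cycles with extra symmetry \cite{GX}. Positivity in $K$-theory is
due to Brion \cite{Brion}; its equivariant form was proved by Anderson,
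Griffeth and Miller \cite{AGM}, and by Kumar \cite{Kumar} for symmetrizable
Kac--Moody groups. Sch\"urmann, Simpson and Wang \cite{SSW} used perverse
sheaves to prove positivity for the Segre--Schwartz--MacPherson classes of
Schubert cells. Schubert classes for the hyperbolic formal group law, which
lies beyond $K$-theory, were introduced by Lenart and Zainoulline \cite{LZ},
and are related to Hodge modules in \cite{LSZZ}.

The hypothesis on $N$ is restrictive. Most toric varieties, for instance, do
not satisfy it. It is much weaker to ask that $B$ have finitely many orbits,
as it does on every spherical variety. Under that assumption Fulton,
MacPherson, Sottile and Sturmfels \cite{FMSS} showed that orbit closures
generate the effective cones in the ordinary Chow groups of $X$ and of
$X\times X$. In the toric case the resulting formula for the diagonal is the
fan displacement rule \cite{FS}; a $K$-theoretic product rule of this kind is
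used in \cite{Wang}.

In this paper we weaken the hypothesis of Graham's theorem to finiteness of
the number of $B$-orbits, and at the same time strengthen its conclusion.
To an orbit $O$ and a rank one local system $L$ of finite order on $O$ we
attach the equivariant intersection Hirzebruch class $\{O,L\}$. It is a
deformation of $[\overline O]_T$ with two parameters $a,b$. Setting $a=b=0$
gives homology, setting one parameter to zero gives $K$-theory, and general
$a,b$ give the hyperbolic theory. Let $x(\tau)$ be the power series with
$x'=(1+ax)(1+bx)$ and $x(0)=0$. Theorem \ref{t.main} says that
$$
\delta_*\{O,L\}=\sum c\;\{O',L'\}\times\{O'',L''\},
$$
a finite sum in which every coefficient has the form
$$
c=a^pb^r\prod_{j\in A}x(\alpha_j)
\prod_{j\in C}\bigl(1+ax(\alpha_j)\bigr)^{1-\lambda_j}
\bigl(1+bx(\alpha_j)\bigr)^{\lambda_j},
\qquad A\cap C=\emptyset,\quad 0<\lambda_j<1 .
$$
Nothing is assumed about the singularities of $X$ or about the weights
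$\alpha_j$. It follows that the cohomology classes which are nonnegative on
all the $\{O,L\}$ are closed under multiplication. One consequence, whose
statement involves only line bundles, extends Brion's $K$-theoretic
positivity from flag varieties to all complete spherical varieties
(Corollary \ref{c.K}). The theorem is deduced from a result about cycles
(Theorem \ref{t.cycle}) which holds on every $B$-variety, whatever its
orbits. In Section \ref{s.limits} we show that finiteness of the number of
orbits cannot be dropped from Theorem \ref{t.main}, and that the list of
coefficients and the range $a,b\ge0$ in Theorem \ref{t.cycle} are best possible.

As in \cite{Hirschowitz}, \cite{KN} and \cite{Graham}, we move a cycle to
infinity along one subgroup after another. Here the cycle is a mixed Hodge
module, and its limit is taken by nearby cycles. The limit is again a single
Hodge module rather than a complex, and this is the source of the
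positivity. Since $T$ does not commute with the subgroups of $N$, we
introduce an extra coordinate of weight $\alpha_j$ at each step, in the
manner of Verdier's specialization \cite{Verdier}. Then $T$ acts trivially
on the parameter of the degeneration, and a theorem of Sch\"urmann
\cite{Sch2} shows that the class does not change. The coefficients $c$ appear
at the end as the classes of Kummer sheaves in the extra coordinates.

\section{Preliminaries}\label{s.prelim}

A variety is a reduced separated scheme of finite type over $\C$. Homology
means Borel--Moore homology with rational coefficients, and $\N$ contains
$0$. Equivariant homology and cohomology for a torus $T$ are defined by the
mixed spaces $Z_T=U\times^TZ$, as in \cite[Section 2]{Graham}. We use the
completions
$$
\hat H^T_*(Z)=\prod_i H^T_{2i}(Z)[a,b],\qquad
\hat H_T^*(Z)=\prod_i H_T^{2i}(Z)[a,b],\qquad R=\hat H^*_T(pt).
$$
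If $Z$ is complete there is a pairing $\int_e\xi\in R$ between
$e\in\hat H^T_*(Z)$ and $\xi\in\hat H_T^*(Z)$, which is multiplicative for
external products. The character group of $T$ is $\hat T$, and $\C_\alpha$ is
the line of weight $\alpha$.

Put $\ep=a-b$. The series of the introduction is
$$
x(\tau)=\frac{1-e^{-\ep\tau}}{ae^{-\ep\tau}-b}
=\tau+\tfrac12(a+b)\tau^2+\cdots\in\Q[a,b][[\tau]].
$$
For rational $\lambda$ put
\begin{equation}\label{e.y}
y_\lambda(\tau)=(1+ax(\tau))^{1-\lambda}(1+bx(\tau))^{\lambda}
=\frac{\ep\,e^{-\lambda\ep\tau}}{ae^{-\ep\tau}-b}.
\end{equation}
If $u=x(\sigma)$ and $v=x(\tau)$, then for $c=a$ and for $c=b$,
\begin{equation}\label{e.fgl}
x(\sigma+\tau)=\frac{u+v+(a+b)uv}{1-ab\,uv},\qquad
1+c\,x(\sigma+\tau)=\frac{(1+cu)(1+cv)}{1-ab\,uv}.
\end{equation}
For a vector bundle $E$ with Chern roots $\tau_i$, let
$Q(E)=\prod\tau_i/x(\tau_i)$.

We use Saito's algebraic mixed Hodge modules \cite{Saito1}, \cite{Saito2}.
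In order to have rank one local systems available, we fix a cyclotomic field
$\K\subset\C$, and by a {\em Hodge module} we mean a mixed Hodge module with
an action of $\K$. External products are taken over $\K$. Hodge modules form
an abelian category in which every object has finite length. A simple object
is the intersection complex of a polarizable variation of Hodge structure,
quasi-unipotent at infinity, and its underlying perverse sheaf is
semisimple. The nearby cycle functor $\psi_t$ is normalized to take Hodge
modules to Hodge modules.

The graded pieces $\gr^F_{-p}\DR(M)$ of the de Rham complex of a Hodge module
$M$ on $Z$ are bounded complexes with coherent cohomology. Let $G_p(M)$ be
the summand on which $\K$ acts through its given embedding in $\C$. For an
integer $n$, define
$$
\{M\}_n=\sum_{p,i}a^pb^{n-p}\,\ep^{-i}\,\td_i[G_p(M)],
$$
where $\td_i$ is the component in $H_{2i}(Z)$ of the Todd transformation of
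Baum, Fulton and MacPherson. Up to signs, this is the Hirzebruch class of
\cite{BSY} with $y=-a/b$, made homogeneous. It is unchanged by extension of
scalars, so we may enlarge $\K$ whenever we wish.

\begin{proposition}\label{p.classes}
\begin{enumerate}
\item[(a)] The class $\{M\}_n$ is additive in exact sequences, commutes with
proper direct image, and has no pole along $a=b$.
\item[(b)] If $f$ is smooth of relative dimension $r$, then
$\{f^*M[r]\}_{n+r}=Q(T_f)\cap f^*\{M\}_n$.
\item[(c)] $\{M\boxtimes M'\}_{n+n'}=\{M\}_n\times\{M'\}_{n'}$.
\item[(d)] Let $M$ be a Hodge module on $\A^1\times Z$, let $t$ be the
coordinate on $\A^1$, and let $i$ be the inclusion of the fiber $t=0$. Then
$\{\psi_tM\}_n=i^!\{M\}_{n+1}$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:} For $\K=\Q$, parts (a)--(c) are in
\cite[Section 5]{Sch1} (see Corollaries 5.10 and 5.11 and Proposition 5.21),
and (d) is \cite[Theorem 1.1 and Corollary 1.1]{Sch2}. The proofs apply to the
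summands $G_p$, as follows. The isomorphism which commutes $\gr^F\DR$ with
proper direct image is functorial, so it respects the action of $\K$. By
resolution of singularities, the Grothendieck group of Hodge modules is
generated by proper direct images of modules $j_*{\cal V}$, where ${\cal V}$
is a variation on the complement of a normal crossing divisor in a smooth
variety. All the operations in (b)--(d) commute with proper direct image, so
we may work on smooth varieties.

There (b) and (c) follow from the definition of the de Rham complex of a
filtered $D$-module. Part (d) is \cite[Theorem 2.1]{Sch2}, which holds for
any strictly specializable filtered $D$-module, and so for a direct summand of
the one underlying $M$. Finally, $G_p(j_*{\cal V})$ is computed by the
logarithmic de Rham complex. In the resulting class $\ep$ occurs in a
denominator only in the factors $(ae^{-\ep\tau}-b)/\ep$, where $\tau$ runs
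over the Chern roots of the logarithmic tangent bundle, and these factors
have no pole. \qed

Let a connected linear algebraic group $H$ act on $Z$. We call $M$
{\em $H$-equivariant} if the two pullbacks of its underlying perverse sheaf
$P$ to $H\times Z$ are isomorphic. We call $M$ {\em $H$-invariant} if merely
$h^*P\cong P$ for each $h\in H$. Equivariance passes to subquotients
\cite[4.2.6]{BBD}. By smooth base change, it also passes to the nearby cycles
of an $H$-invariant function.

Suppose $M$ is $T$-equivariant, and let $\pi:U\times Z\to Z_T$ be the
quotient map. The Hodge module $\K_U[\dim U]\boxtimes M$ is
$\pi^*M_T[\dim T]$, where $M_T$ is the cohomology of its direct image in
degree $-\dim T$; indeed, the adjunction map is an isomorphism of perverse
sheaves. As in \cite{Weber}, we define the equivariant class of $M$ by
$$
Q(T_{U/T})^{-1}\cap\{M_T\}_{n+\dim U/T}.
$$
Given a homomorphism of tori $T'\to T$, the map
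$(U'\times U)\times^{T'}Z\to U\times^TZ$ is a base change of the smooth map
$(U'\times U)/T'\to U/T$. So by (b) the equivariant class is independent of
$U$ and is compatible with change of torus. Proposition \ref{p.classes} now
holds equivariantly, provided that in (d) the torus acts trivially on $\A^1$.
(For (c), use $T\times T$ and restrict to the diagonal.)

We call $M$ {\em almost equivariant} if it is equivariant for some finite
cover $\tilde T\to T$ by a torus. Such a cover does not change rational
equivariant homology, so $M$ still has an equivariant class. From now on
$\{M\}_n$ denotes this class.

Say that $M$ has {\em level $n$} if $\gr^F_{-p}\DR(M)$ is acyclic for
$p\notin[0,n]$.

\begin{lemma}\label{l.level}
If $M$ has level $n$, then so do its subquotients, and $f^*M[r]$ has level
$n+r$ for $f$ smooth of relative dimension $r$. If a Hodge module $M$ on
$\A^1\times Z$ has level $n+1$ over $t\ne0$, then $\psi_tM$ has level $n$.
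\end{lemma}

\noindent{\bf Proof:} The assertion about $f$ follows by filtering the de
Rham complex by the degree of relative forms. For the others, embed the
variety locally in a smooth one and use right $D$-modules. If $s$ is the
least index with $F_sM\ne0$, then $\gr^F_s\DR(M)=F_sM$. Hence acyclicity for
all $p>n$ means that $F_{-n-1}M=0$. This passes to subquotients, because
morphisms are strict for $F$. The module $\psi_tM$ is
$\bigoplus_{-1\le\mu<0}\gr^V_\mu M$, with $F_s\psi_tM$ induced by $F_{s-1}M$,
and $V_{<0}M$ has no $t$-torsion \cite[3.1 and 5.1.3]{Saito1}. So if
$F_{-n-2}M$ vanishes for $t\neq0$, then $F_{-n-1}\psi_tM=0$.

Since $\gr^F\DR$ commutes with duality \cite[2.4]{Saito1}, acyclicity for $M$
and $p<0$ is equivalent to acyclicity for $\D M$ and $p>0$. The lower bounds
therefore follow from the upper bounds, using the exactness of $\D$ and the
isomorphism $\D\psi_tM\cong(\psi_t\D M)(-1)$ of \cite[2.6]{Saito2}. \qed

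If $M$ is almost equivariant of level $n$, we call $\{M\}_n$ an
{\em effective class}. By Proposition \ref{p.classes}(a), its component in
$H^T_{2i}$ is a homogeneous polynomial of degree $n-i$ in $a,b$. The support
of $M$ has dimension at most $n$, and at $a=b=0$ the class becomes the sum of
the $n$-dimensional components of the support, weighted by the ranks of $M$.

Let $Y\subset Z$ be a $T$-stable irreducible locally closed subvariety of
dimension $n$, and $L$ a local system with finite monodromy on a $T$-stable
smooth dense open subset of $Y$, given Hodge type $(0,0)$. The intersection
complex $\IC(Y,L)$, supported on $\overline Y$, is almost equivariant. It has
level $n$, since it is a summand of the direct image of a constant module
under a proper map from a smooth $n$-fold. We write $\{Y,L\}$ for
$\{\IC(Y,L)\}_n$, and $\{Y\}$ when $L=\K$. If $Y$ is closed and smooth, then
$\{Y\}=Q(T_Y)\cap[Y]_T$.

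\begin{lemma}\label{l.line}
On the line $\C_\alpha$ we have $\{0\}=x(\alpha)\{\C_\alpha\}$. The nontrivial
rank one local systems of finite order on $\C_\alpha-0$ can be indexed by the
rational numbers $0<\lambda<1$ so that
$$
\{\C_\alpha-0,L_\lambda\}=y_\lambda(\alpha)\{\C_\alpha\}.
$$
\end{lemma}

\noindent{\bf Proof:} The first formula holds because
$[0]_T=\alpha[\C_\alpha]_T$. For the second, write $\lambda=r/m$, and pass to
a cover of $T$ for which $\alpha/m$ is a character. Let
$\rho:\C_{\alpha/m}\to\C_\alpha$ be the map $z\mapsto z^m$. Then $\rho_*\K[1]$
splits according to the characters of the covering group, and the summand for
the character of $z^r$ is $\IC(\C_\alpha-0,L_\lambda)$. Its complexes $G_0$ and
$G_1$ are the corresponding summands $z^r\O[1]$ and $z^{r-1}dz\,\O$ of
$\rho_*\O[1]$ and $\rho_*\Omega^1$. Both generators have weight
$-\lambda\alpha$. For the constant module on $\C_\alpha$, the two weights are
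$0$ and $-\alpha$. On the mixed space, the forms on $U/T$ contribute the same
factor in both cases. The ratio of the classes is therefore
$(a-b)e^{-\lambda\ep\alpha}/(ae^{-\ep\alpha}-b)$, which is (\ref{e.y}). \qed

\section{The positivity theorem}

In this section $B$ is a connected solvable linear algebraic group with
unipotent radical $N$, and $T$ is any torus with a homomorphism to $B$. The
main cases are the maximal torus and the trivial torus. A {\em monomial} in a
list of characters $\alpha_1,\dots,\alpha_d$ is an element
\begin{equation}\label{e.monomial}
a^pb^r\prod_{j\in A}x(\alpha_j)\prod_{j\in C}y_{\lambda_j}(\alpha_j)\in R,
\end{equation}
where $p,r\in\N$, the sets $A,C\subset\{1,\dots,d\}$ are disjoint, and the
$\lambda_j$ are rational numbers with $0<\lambda_j<1$. It is {\em integral} if
$\sum_{j\in C}\lambda_j\alpha_j\in\hat T$. An {\em orbit datum} on a
$B$-variety is a pair $\gamma=(O,L)$ consisting of a $B$-orbit and a rank one
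local system of finite order on it. We write $\{\gamma\}=\{O,L\}$.

\begin{theorem}\label{t.main}
Let $X$ be a variety on which $B$ acts with finitely many orbits, and let
$\alpha_1,\dots,\alpha_d$ be the weights of $T$ on $\nf$. For every orbit
datum $\gamma$ there is a finite expansion in $\hat H^T_*(X\times X)$,
\begin{equation}\label{e.main}
\delta_*\{\gamma\}=\sum_{\gamma',\gamma''}
c^{\gamma}_{\gamma'\gamma''}\,\{\gamma'\}\times\{\gamma''\},
\end{equation}
in which each $c^{\gamma}_{\gamma'\gamma''}$ is a finite sum of monomials in
$\alpha_1,\dots,\alpha_d$.

Suppose moreover that $X$ is complete and that $N$ has finitely many orbits,
with closures $X_i$. Then the $\{X_i\}$ are an $R$-basis of $\hat H^T_*(X)$.
The dual basis of $\hat H_T^*(X)$ satisfies $\xi_i\xi_j=\sum_kc^k_{ij}\xi_k$,
where each $c^k_{ij}$ is a finite sum of integral monomials.
\end{theorem}

At $a=b=0$ we have $x(\alpha)=\alpha$, $y_\lambda(\alpha)=1$ and
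$\{X_i\}=[X_i]_T$. The second paragraph then becomes Graham's theorem, with
square-free monomials.

In general the classes $\{\gamma\}$ are linearly dependent, and the place of
the dual basis is taken by a dual cone. Let $X$ be complete, and fix a subset
${\cal P}\subset R$ which contains $0$ and all monomials and is closed under
sums and products. Call $\xi\in\hat H^*_T(X)$ {\em nef} if
$\int_{\{\gamma\}}\xi\in{\cal P}$ for every orbit datum $\gamma$. In this
definition and in the next corollary, $a$ and $b$ may first be specialized to
numbers.

\begin{corollary}\label{c.nef}
Let $X$ be complete with finitely many $B$-orbits, and let $\xi,\eta$ be nef.
\begin{enumerate}
\item[(a)] The product $\xi\eta$ is nef.
\item[(b)] $\int_e\xi\in{\cal P}$ for every effective class $e$ on $X$.
\item[(c)] If $f:Z\to X$ is any $T$-equivariant morphism and $e$ is an
effective class on $Z$, then $f^*\xi\cap e$ is a ${\cal P}$-linear combination
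of effective classes.
\end{enumerate}
\end{corollary}

These results rest on the following extension of \cite[Theorem 3.2]{Graham},
in which $X$ is arbitrary. The use of a subgroup $N_0$ to reduce the list of
weights parallels the refinement of Gao and Xiong \cite{GX} in cohomology.

\begin{theorem}\label{t.cycle}
Let $X$ be any $B$-variety. Let $N_0\subset N$ be a closed subgroup normalized
by $T$, and let $\alpha_1,\dots,\alpha_d$ be the weights of $T$ on $\nf/\nf_0$.
Let $M$ be an almost equivariant Hodge module of level $n$ on $X$ which is
$N_0$-equivariant. Then
$$
\{M\}_n=\sum_{i=1}^sf_i\,\{M_i\}_{n_i},
$$
where the $f_i$ are monomials in $\alpha_1,\dots,\alpha_d$, and each $M_i$ is
$B$-invariant and almost equivariant of level $n_i$.

If $B$ has finitely many orbits, the classes $\{M_i\}_{n_i}$ can be taken to be
classes of orbit data. If in addition these orbits are affine spaces and $M$
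is $T$-equivariant, the $f_i$ can be taken integral.
\end{theorem}

We need a description of invariant Hodge modules.

\begin{lemma}\label{l.split}
Let a connected solvable group $G$ act on $W$ with finitely many orbits. Let
$T$ act on $W$ through $G$, and let $Z$ be a $T$-variety. Let $M$ be an almost
equivariant Hodge module of level $n$ on $W\times Z$ which is invariant under
$G$ acting on the first factor. After enlarging $\K$, the module $M$ has a
finite filtration with quotients of the form
$$
\IC(O,L)\boxtimes M',
$$
where $(O,L)$ is an orbit datum for $G$, and $M'$ is almost equivariant of level
$n-\dim O$. If $M$ is also invariant under a connected linear group $H$ acting
on $Z$, then so is each $M'$.
\end{lemma}

\noindent{\bf Proof:} The group $G$ permutes the finitely many isomorphism
classes of simple constituents of the perverse sheaf of $M$. It is generated
by divisible subgroups, so it has no proper subgroup of finite index, and it
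fixes each class. The same holds for $H$. The composition factors of $M$ are
therefore invariant, and we may assume that $M$ is simple.

The support of $M$ is then irreducible and $G$-stable, so it is
$\overline O\times Y$ for some orbit $O$. The largest smooth open subset of
$O\times Y$ on which $M$ is a shifted local system is $G$-stable, so it has
the form $O\times Y^0$. Thus $M$ is the intersection complex of a polarizable
variation ${\cal V}$ on $O\times Y^0$.

As a variety, $O$ is isomorphic to some $\G_m^r\times\A^s$. The monodromy of
${\cal V}$ along $O$ is abelian, semisimple and quasi-unipotent, hence finite.
Let $\tilde O\to O$ be a cover with finite abelian Galois group $\Gamma$ which
trivializes it. A polarizable variation with trivial monodromy on an algebraic
variety is constant \cite[Section 7]{Schmid}. So on $\tilde O\times Y^0$ the
variation ${\cal V}$ is the pullback of a variation ${\cal V}'$ on $Y^0$, on
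which $\Gamma$ acts. Decomposing ${\cal V}'$ by characters of $\Gamma$, we get
${\cal V}=\bigoplus_\chi L_\chi\boxtimes{\cal V}'_\chi$. Hence $M$ is a direct
sum of modules $\IC(O,L)\boxtimes M'$.

These summands are almost equivariant and $H$-invariant, and $\IC(O,L)$ is
almost equivariant. Restricting the isomorphisms which express this to a point
of $O$, we see that $M'$ is almost equivariant and $H$-invariant. On
$O\times Z$ the complex $G_p(\IC(O,L)\boxtimes M')$ is, up to shifts, the direct
sum of the complexes $(\Omega^i_O\otimes L)\boxtimes G_{p-i}(M')$ for
$0\le i\le\dim O$, and the same holds for every embedding of $\K$. So $M'$ has
level $n-\dim O$. \qed

\noindent{\bf Proof of Theorem \ref{t.main}:} The group $B\times B$ has finitely
many orbits on $X\times X$, and its orbit data are the products of pairs of
orbit data on $X$. Map $T$ diagonally to $B\times B$, and let $N_0$ be the
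diagonal copy of $N$. The weights of $T$ on $(\nf\oplus\nf)/\nf_0$ are
$\alpha_1,\dots,\alpha_d$. Since $N$ is simply connected, $\IC(O,L)$ is
$N$-equivariant, so $M=\delta_*\IC(O,L)$ is $N_0$-equivariant. Theorem
\ref{t.cycle} and Proposition \ref{p.classes}(c) now give (\ref{e.main}).

If $N$ has finitely many orbits, they are $B$-stable affine spaces
\cite[Lemma 3.3]{Graham}. So every $L$ is trivial, $M$ is $T$-equivariant, and
the monomials can be taken integral. By \cite[Proposition 2.1]{Graham}, the
$[X_i]_T$ are a basis of $\hat H^T_*(X)$, and for complete $X$ the pairing with
$\hat H_T^*(X)$ is perfect. The class $\{X_i\}$ is a combination of the $[X_j]_T$
with $X_j\subset X_i$. Restriction to the open orbit of $X_i$ shows that the
coefficient of $[X_i]_T$ has constant term $1$, so it is a unit of $R$. Hence
the $\{X_i\}$ are a basis. Finally,
$$
\int_{\{X_k\}}\xi_i\xi_j=\int_{\delta_*\{X_k\}}\xi_i\times\xi_j=c^k_{ij}.
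$$
\qed

\noindent{\bf Proof of Corollary \ref{c.nef}:} By (\ref{e.main}),
$$
\int_{\{\gamma\}}\xi\eta=\sum c^\gamma_{\gamma'\gamma''}
\int_{\{\gamma'\}}\xi\int_{\{\gamma''\}}\eta,
$$
which proves (a). Part (b) is Theorem \ref{t.cycle} with $N_0$ trivial. For
(c), let $g:Z\to X\times Z$ be the graph of $f$. Apply Theorem \ref{t.cycle} to
$g_*e$, with the group $B\times T$ acting on $X\times Z$ and $T$ mapped to it
diagonally. Then apply Lemma \ref{l.split} with $G=B$ and $W=X$. We obtain
$g_*e=\sum f_i\{\gamma_i\}\times e_i$ with $e_i$ effective on $Z$. Capping with
$\xi\times1$ and pushing forward to $Z$ gives
$f^*\xi\cap e=\sum f_i(\int_{\{\gamma_i\}}\xi)\,e_i$. \qed

\noindent{\bf Proof of Theorem \ref{t.cycle}:} After replacing $T$ by a cover,
we may assume that $M$ is $T$-equivariant. Let
$V=\C_{\alpha_1}\times\cdots\times\C_{\alpha_d}$. On $V\times X$, let $S=\G_m^d$
act by scaling the coordinates of $V$, let $B$ act on the factor $X$ alone, and
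let $T$ act on both factors. We will construct a Hodge module $M^\infty$ on
$V\times X$ which is $T$-equivariant, $S\times B$-invariant, and of level
$n+d$, and which satisfies
\begin{equation}\label{e.limit}
\{M^\infty\}_{n+d}=\{V\}\times\{M\}_n.
\end{equation}

We begin with the unipotent part. The normalizer of a proper $T$-stable
subalgebra of $\nf$ is $T$-stable and strictly larger. So, after reordering the
weights, there are subgroups $N_0\subset N_1\subset\cdots\subset N_d=N$ such
that $N_{j-1}$ is normal in $N_j$ and $\nf_j=\nf_{j-1}\oplus\C e_j$, where $e_j$
has weight $\alpha_j$. Let $Z_j$ be the product of
$\C_{\alpha_1},\dots,\C_{\alpha_j}$ and $X$. Starting from $M^0=M$, we construct
Hodge modules $M^j$ on $Z_j$ of level $n+j$ which are $T$-equivariant,
$N_j$-equivariant and $\G_m^j$-invariant, with
\begin{equation}\label{e.step}
\{M^j\}_{n+j}=\{\C_{\alpha_j}\}\times\{M^{j-1}\}_{n+j-1}.
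\end{equation}

Write $\alpha=\alpha_j$, $Z=Z_{j-1}$ and $u(c)=\exp(ce_j)$. Define
$$
\varphi:\G_m\times\C_\alpha\times Z\longrightarrow Z,\qquad
\varphi(t,v,z)=u(-v/t)\,z .
$$
Let $T$ act trivially on the coordinate $t$. Then $\varphi$ is $T$-equivariant.
It is the composite of an equivariant automorphism and the projection, so it is
smooth, and its relative tangent bundle has Chern roots $0$ and $\alpha$. Let
${\cal M}$ be the direct image of $\varphi^*M^{j-1}[2]$ under the affine open
embedding into $\A^1\times\C_\alpha\times Z$, and put
$$
M^j=\psi_t{\cal M}.
$$
This module is $T$-equivariant, and it has level $n+j$ by Lemma \ref{l.level}.

The module ${\cal M}$ is $N_{j-1}$-equivariant, because $M^{j-1}$ is and
$u(\G_a)$ normalizes $N_{j-1}$. Hence so is $M^j$. Next, let $\G_a$ act on
$\A^1\times\C_\alpha\times Z$ by
$$
c\cdot(t,v,z)=(t,\;v+ct,\;u(c)z).
$$
This action preserves both $t$ and $\varphi$, so $M^j$ is equivariant for the
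induced action on the fiber $t=0$. That is the action of $u(\G_a)$ on $X$ alone.
Since multiplication $N_{j-1}\times u(\G_a)\to N_j$ is an isomorphism of
varieties, $M^j$ is $N_j$-equivariant.

Each element of $\G_m^{j-1}$ commutes with $\varphi$ and fixes $t$, so $M^j$ is
$\G_m^{j-1}$-invariant. The automorphism $(t,v,z)\mapsto(ct,cv,z)$ preserves
$\varphi$, and the functors $\psi_{ct}$ and $\psi_t$ on perverse sheaves are
isomorphic. So $M^j$ is invariant under scaling $v$ as well.

To prove (\ref{e.step}), recall that pullback from $Z$ to
$\A^1\times\C_\alpha\times Z$ is an isomorphism in equivariant homology. Its
inverse is the Gysin map of the equivariant section $\sigma(z)=(1,0,z)$. This
section lies in the open set $t\ne0$, and $\varphi\circ\sigma$ is the identity.
Proposition \ref{p.classes}(b) therefore gives
$$
\{{\cal M}\}_{n+j+1}
=\frac{\alpha}{x(\alpha)}\,[\A^1\times\C_\alpha]_T\times\{M^{j-1}\}_{n+j-1},
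$$
and (\ref{e.step}) follows from Proposition \ref{p.classes}(d).

We turn to the torus part. Choose a maximal torus of $B$ containing the image
of $T$, and a basis of its cocharacters. For each $\nu$ in this basis in turn,
repeat the construction, starting from $M^d$, with the map
$$
\varphi:\G_m\times V\times X\longrightarrow V\times X,\qquad
\varphi(t,v,z)=(v,\nu(t)^{-1}z)
$$
and the shift $[1]$ in place of $[2]$. The class and the level do not change, by
the same argument with the section $t=1$. Since $\nu$ commutes with $T$, with $S$
and with the other cocharacters, and normalizes $N$, all the equivariance and
invariance obtained so far is preserved. Since $\varphi$ is unchanged by
$(t,v,z)\mapsto(ct,v,\nu(c)z)$, the new module is also $\nu(\G_m)$-invariant. The
last module obtained is the required $M^\infty$.

Now apply Lemma \ref{l.split} to $M^\infty$, with $G=S$, $W=V$, $Z=X$ and $H=B$.
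It gives
$$
\{M^\infty\}_{n+d}=\sum_i\{O_i,L_i\}\times\{M_i\}_{n_i},
$$
where the $(O_i,L_i)$ are orbit data for $S$ on $V$, and the $M_i$ are
$B$-invariant of level $n_i$. Each $(O_i,L_i)$ is a product of orbit data on the
coordinate lines. By Lemma \ref{l.line}, $\{O_i,L_i\}=f_i\{V\}$ for a monomial
$f_i$: the set $A$ consists of the coordinates which vanish on $O_i$, and $C$ of
those in which $L_i$ has nontrivial monodromy. External product with $\{V\}$ is
injective, so (\ref{e.limit}) proves the first assertion.

Suppose that $B$ has finitely many orbits. Apply Lemma \ref{l.split} to each
$M_i$, with $G=B$, $W=X$ and $Z$ a point. The quotients are
$\IC(O,L)\otimes E$, where $E$ is a Hodge structure of level $m=n_i-\dim O$. The
class of such a quotient is
$$
\Bigl(\sum_{p=0}^m\dim G_p(E)\,a^pb^{m-p}\Bigr)\{O,L\},
$$
where $G_p(E)$ is a vector space placed in degree $0$. This proves the second
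assertion.

Finally, suppose that the orbits are affine spaces and that $M$ was
$T$-equivariant from the start. Then $L$ is trivial, and each subquotient
$\IC(O_i,L_i)\boxtimes\IC(O,\K)\otimes E$ of $M^\infty$ is $T$-equivariant. Its
monodromy along an orbit of a cocharacter $\nu$ of $T$ is therefore trivial. That
monodromy is $\exp(\pm2\pi\sqrt{-1}\sum_{j\in C}\lambda_j\langle\alpha_j,\nu\rangle)$.
Hence $\sum_{j\in C}\lambda_j\alpha_j\in\hat T$. \qed

\section{Spherical varieties and Schubert varieties}

\subsection{Cohomology and $K$-theory of spherical varieties}

Theorem \ref{t.main} applies to every spherical variety, with $B$ a Borel
subgroup, and to its $B$-stable subvarieties. At $a=b=0$ it says that
$\delta_*[\overline O]_T$ is a combination of classes
$[\overline{O'}\times\overline{O''}]_T$ whose coefficients are sums of
square-free products of the $\alpha_j$.

At $(a,b)=(1,0)$ the class $\{M\}_n$ is the Todd class of $G_n(M)$, and the
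nonzero monomials are
$$
e^{\sum_{j\in C}\lambda_j\alpha_j}\prod_{j\in A}(e^{\alpha_j}-1).
$$
So the theorem is then a statement about equivariant $K$-theory. We spell it
out for the trivial torus, where it gives a finite numerical criterion.

Let $X$ be complete with finitely many $B$-orbits. For each orbit $O$, choose a
resolution $Y_O\to\overline O$, an isomorphism over $O$, in which the complement
of $O$ is a simple normal crossing divisor $\sum D_i$. Let $\Theta_O$ be the set
of line bundles on $Y_O$ which are $\Q$-linearly equivalent to some
$\sum\lambda_iD_i$ with $0\le\lambda_i<1$. Since $Y_O$ is rational,
$\mathrm{Pic}\,Y_O$ is a lattice, and its bounded subset $\Theta_O$ is finite.
Call a class $\xi$ in the Grothendieck ring of vector bundles on $X$
{\em positive} if
$$
\chi(Y_O,\ \xi\otimes\omega_{Y_O}\otimes\Lambda)\ge0
\qquad\mbox{for all $O$ and all $\Lambda\in\Theta_O$.}
$$

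\begin{corollary}\label{c.K}
A product of positive classes is positive. If $\xi$ is positive, then
$\chi(Y,\xi\otimes\omega_Y)\ge0$ for every smooth complete irreducible variety
$Y$ with a morphism $\pi:Y\to X$ which is generically finite onto its image.
\end{corollary}

\noindent{\bf Proof:} Let $n=\dim Y$. We have $G_n(\pi_*\K_Y[n])=R\pi_*\omega_Y$.
By the Grauert--Riemenschneider theorem this is a torsion-free sheaf on
$\pi(Y)$. So the summands of $\pi_*\K_Y[n]$ with smaller support contribute
nothing to it, and $R\pi_*\omega_Y=G_n(M)$, where $M$ is the intersection complex
of the generic local system $\pi_*\K$.

Apply this to a resolution of the cyclic cover of $Y_O$ defined by $L$, and take
eigensheaves. By \cite[Section 3]{EV}, $G_n(\IC(O,L))$ is the derived direct
image of $\omega_{Y_O}\otimes\Lambda$ for some $\Lambda\in\Theta_O$. Every
$\Lambda\in\Theta_O$ occurs, since an isomorphism
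$\Lambda^m\cong\O(\sum m\lambda_iD_i)$ defines such a cover. By Riemann--Roch,
$\xi$ is thus positive exactly when $\mathrm{ch}\,\xi$ is nef for $(a,b)=(1,0)$
and ${\cal P}=\N$. Now use Corollary \ref{c.nef}(a) and (b). \qed

If $O$ is an affine space, the $D_i$ are a basis of $\mathrm{Pic}\,Y_O$, so
$\Theta_O$ contains only the trivial bundle. For a flag variety the second
assertion is then, by Serre duality, the theorem of \cite{Brion} on the signs
in the Schubert expansion of a subvariety with rational singularities.

\subsection{Finitely many unipotent orbits}

In Graham's setting the coefficients are unique, and the fractional exponents
can be removed.

\begin{corollary}\label{c.series}
Let $X$ be a complete $B$-variety with finitely many $N$-orbits. Suppose that
every $\alpha_j$ is a nonnegative combination of a basis $\beta_1,\dots,\beta_l$
of $\hat T$. Then the structure constants of Theorem \ref{t.main} lie in
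$\N[a,b][[x(\beta_1),\dots,x(\beta_l)]]$.
\end{corollary}

\noindent{\bf Proof:} Let ${\cal P}$ be this set of power series, and write
$\alpha_j=\sum_sn_{js}\beta_s$. By (\ref{e.fgl}) and induction,
$x(\alpha_j)\in{\cal P}$, and there is a series $E_j\in{\cal P}$ such that
$$
1+c\,x(\alpha_j)=E_j\prod_s(1+c\,x(\beta_s))^{n_{js}}
$$
for both $c=a$ and $c=b$. Hence
$$
\prod_{j\in C}y_{\lambda_j}(\alpha_j)=\prod_{j\in C}E_j\cdot
\prod_s(1+ax(\beta_s))^{\sum_j(1-\lambda_j)n_{js}}
(1+bx(\beta_s))^{\sum_j\lambda_jn_{js}} .
$$
For an integral monomial, all these exponents lie in $\N$. \qed

A complete or partial flag variety of a Kac--Moody group is a union of
projective varieties to which this applies \cite[Section 4.3]{Graham}. One takes
for $T$ the torus whose character group has the simple roots as a basis. At
$(a,b)=(0,-1)$, the class $\{Y\}$ is the Todd class of $\O_Y$ whenever $Y$ has
rational singularities, and $x(\beta)=1-e^{-\beta}$. By homogeneity the
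corollary then says that $(-1)^{\ell(w)-\ell(u)-\ell(v)}c^w_{uv}$ has nonnegative
coefficients in the variables $e^{-\beta_s}-1$. This is the positivity proved in
\cite{AGM} and \cite{Kumar} for the basis dual to the structure sheaves.

\medskip

\textbf{Example.} Let $X=\P^1$, with $B$ the Borel subgroup of $PGL_2$ and
$\alpha$ its root. Put $X_0=\{\infty\}$, $X_1=X$ and $x=x(\alpha)$. Since
$-x(\alpha)/x(-\alpha)=1+(a+b)x$, localization shows that $\xi_0$ and $\xi_1$
restrict to $1$ and $0$ at $\infty$, and to $1+(a+b)x$ and $x$ at the origin.
Therefore
$$
\xi_1^2=x\,\xi_1,\qquad \xi_0\xi_1=(1+(a+b)x)\,\xi_1,\qquad
\xi_0^2=\xi_0+\bigl(a+b+(a+b)^2x\bigr)\xi_1 .
$$

\medskip

\textbf{Example.} Let $N\subset\C^m$ be a linear subspace contained in no
coordinate hyperplane, let $X$ be its closure in $(\P^1)^m$, and let $T$ be
trivial. The $N$-orbit closures $X_F$ are indexed by the flats of the matroid of
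$N$. By \cite{HW}, $H^*(X)$ has a basis $h_F$, where $h_F$ is the pullback of the
class of a point of $(\P^1)^I$ for any basis $I$ of $F$. The product $h_Fh_G$ is
$h_{F\vee G}$ if the ranks add, and $0$ otherwise.

The class $h_F$ vanishes on $X_G$ unless $F\le G$. In that case
$X_G\to(\P^1)^I$ is a trivial bundle over $\C^I$, whose fiber is the variety
attached in the same way to the interval $[F,G]$. The intersection cohomology of
this fiber is of Hodge--Tate type, and its Poincar\'e polynomial is the
$Z$-polynomial of the interval \cite{PXY}. Let $Z_{FG}(a,b)$ be that polynomial,
made homogeneous of degree $\rk G-\rk F$. Then
$$
h_F=\sum_{G\ge F}(-1)^{\rk G-\rk F}Z_{FG}(a,b)\,\xi_G .
$$
Theorem \ref{t.main} shows that the basis $\xi_G$ defined by these equations has
structure constants in $\N[a,b]$. This is a system of inequalities for the
$Z$-polynomials of the minors of any matroid realizable over $\C$. For a general
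plane in $\C^3$, the coefficient of the top class in $\xi_\emptyset^2$ is
$5a^2+9ab+5b^2=5(a+b)^2-ab$. In particular, positivity in $a$ and $b$ cannot be
improved to positivity in the coefficients $a+b$ and $ab$ of the formal group law.

\subsection{Limits of the theorem}\label{s.limits}

Every monomial is needed in Theorem \ref{t.cycle}. Indeed, let the vector group
$N=V$ act on $X=V$ by translation. By Lemma \ref{l.line}, together with Tate
twists and increases of the level, $f\{V\}$ is an effective class for every
monomial $f$.

Theorem \ref{t.main} can fail as soon as the orbits move in a one-parameter
family. Let $X$ be a smooth projective curve of genus $g\ge2$, with $B$ trivial.
The diagonal has a nonzero component in $H_1\otimes H_1$, so it is not a
combination of products of effective classes. The numerical consequence fails
too. If $\xi$ is a line bundle with $\xi^2=\omega_X^{-1}$, then
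$\chi(Y,\xi\otimes\omega_Y)\ge0$ for all $Y$ as in Corollary \ref{c.K}, by the
Riemann--Hurwitz formula. But $\chi(X,\xi^2\otimes\omega_X)=1-g<0$.

Finally, the formal group law (\ref{e.fgl}) has real coefficients also when $a$
and $b$ are complex conjugates. Positivity of cycles does not extend to any
nonreal pair of this kind.

\begin{proposition}
Let $a,b\in\C$ with $a+b$ and $ab$ real, and let $T$ be trivial. The following
are equivalent.
\begin{enumerate}
\item[(1)] For every irreducible closed subvariety $Y$ of a projective space,
$\{Y\}$ is a nonnegative combination of the classes $\{\P^i\}$ of linear subspaces.
\item[(2)] The numbers $a$ and $b$ are real and nonnegative.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:} Theorem \ref{t.cycle} shows that (2) implies (1). Assume
(1). Let $H$ be the hyperplane class of $\P^n$ and $h=x(H)$. Then
$\{\P^{n-i}\}=h^i\cap\{\P^n\}$, and a smooth hypersurface of degree $e$ has class
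$x(eH)\cap\{\P^n\}$. By (\ref{e.fgl}),
$$
x(2H)=2h+(a+b)h^2+2ab\,h^3+\cdots,
$$
so $a+b\ge0$ and $ab\ge0$. If $a$ and $b$ are real, this gives (2).

Otherwise they are conjugate, and by homogeneity we may assume that $ab=1$ and
$\kappa=a+b\in[0,2)$. Then
$$
x(3H)=\frac{3h+3\kappa h^2+(\kappa^2-1)h^3}{1-3h^2-\kappa h^3}.
$$
The denominator has no zero with $|h|\le\frac12$, so the coefficient $s_n$ of
$h^n$ is $O(\rho^n)$ for some $\rho<2$.

We now use Chmutov's construction of hypersurfaces with many nodes. For
$n=2m+1\ge3$, let $Y_t\subset\P^n$ be the closure of the affine cubic
$\sum_{i=1}^n(z_i^3-3z_i)=2+t$. The total space of this family is smooth, and so
is its general member. The singularities of $Y_0$ are $\binom nm$ nodes, at the
points with $m$ coordinates equal to $1$ and the rest equal to $-1$. Since $Y_0$
has even dimension, it is a rational homology manifold. The vanishing cohomology
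at each node has rank one and type $(m,m)$. So Proposition \ref{p.classes}(d)
gives, for general $t$,
$$
\{Y_0\}=\{Y_t\}-\binom nm(ab)^m\{\P^0\}.
$$
The coefficient of $\{\P^0\}$ in $\{Y_0\}$ is thus $s_n-\binom nm$. As
$\binom nm\ge2^n/(n+1)$, it is negative for large $m$, contrary to (1). \qed

\end{document}
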